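\documentclass[a4paper]{article}

\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[round]{natbib}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{rmk}[lem]{Remark}
\newtheorem{exm}[lem]{Example}

\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sto}{\mathrel{\ast\!\!\rightarrow}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ant}{ant}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\pa}{pa}
\DeclareMathOperator{\fa}{fa}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

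\title{Orders of contact between Gaussian ancestral graph models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The difficulty of choosing between two models near a common point is
governed by their order of contact there. For Gaussian maximal ancestral
graph models, Evans (2020) gave lower bounds on this order, and conjectured
that graphs with different adjacencies never give tangent models. We find the
order exactly at points of total independence: it is the length $\kappa$ of
the shortest path witnessing that the graphs are not Markov equivalent. At
every other point the order is at most $\kappa+1$, and this bound is attained
for each value of $\kappa$. In particular the conjecture is false, already
with four variables, but it fails by only one order. We prove that it does
hold for directed acyclic, undirected and bidirected graphs.

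It follows that the critical effect size near independence is exactly
$n^{-1/(2\kappa)}$, and that with $p$ variables the slowest such rate at any
point is $n^{-1/(2p-2)}$.
\end{abstract}

\section{Introduction} \label{sec:intro}

Suppose that we must choose between two smooth models, and that the truth lies
in one of them, at a small distance $\delta$ from a point they share. If the
models cross at an angle, about $\delta^{-2}$ observations are needed. If they
separate only like $\delta^r$, we need about $\delta^{-2r}$. \citet{evans:20}
showed that graphical models often have $r>1$. In this paper we ask what $r$
is, and how large it can be, for the Gaussian models of maximal ancestral
graphs. Throughout, $\sigma_{uv\cdot C}$ is the conditional covariance of
$X_u$ and $X_v$ given $X_C$.

\begin{exm} \label{exm:three}
The graphs $1\to2\leftarrow3$ and $1\to2\to3$ impose $\sigma_{13}=0$ and
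$\sigma_{13\cdot2}=0$ respectively. The two constraints differ by
$\sigma_{12}\sigma_{23}/\sigma_{22}$, so $r=2$ at any diagonal covariance
matrix. This is the basic example of \citet{evans:20}.
\end{exm}

These two graphs have the same adjacencies. At a diagonal matrix that is
necessary for tangency, and it is natural to expect it to be necessary
everywhere. The next example shows otherwise.

\begin{exm}[Tangency with Different Adjacencies] \label{exm:four}
Let $\G$ and $\HH$ be the graphs in Figure \ref{fig:graphs}(a) and (b). The
first has edges $1\to2\to4$ and $2\leftrightarrow3\leftrightarrow4$, and the
second has edges $1\to4\to2$ and $2\leftarrow3\to4$. Their models are
\begin{align*}
\M(\G)&: \quad \sigma_{13}=0, \quad \sigma_{14}=\beta\sigma_{12},
 &&\text{where } \beta=\sigma_{24}/\sigma_{22},\\
\M(\HH)&: \quad \sigma_{13}=0, \quad \sigma_{12}=\tilde\beta\sigma_{14},
 &&\text{where } \tilde\beta=\sigma_{24\cdot3}/\sigma_{44\cdot3}.
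\end{align*}
The matrix
\[
\Sigma^*=\begin{pmatrix}1&0&0&0\\0&2&1&2\\0&1&2&2\\0&2&2&3\end{pmatrix}
\]
has leading principal minors $1,2,3,1$, and it lies in both models. At
$\Sigma^*$ we have $\beta=\tilde\beta=1$ and $\sigma_{12}=\sigma_{14}=0$, so
both models have tangent space
\[
\{d\sigma_{13}=0,\ d\sigma_{12}=d\sigma_{14}\}.
\]
Yet vertex 1 is adjacent only to 2 in $\G$, and only to 4 in $\HH$.

The models also \emph{overlap} at $\Sigma^*$, meaning that some vector is
tangent to both but is not in the tangent cone of their intersection. Indeed,
$\sigma_{12}(1-\beta\tilde\beta)=0$ on the intersection. Both factors vanish
at $\Sigma^*$, and both have non-zero derivative along the common tangent
vector whose only non-zero coordinates are
$d\sigma_{12}=d\sigma_{14}=d\sigma_{22}=1$. The models are invariant under
rescaling the variables, so $\Sigma^*$ may be replaced by its correlation
matrix.
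\end{exm}

\begin{figure}
\begin{center}
\begin{tikzpicture}[rv/.style={circle, draw, thick, minimum size=6.5mm, inner sep=0.4mm},
 di/.style={->, very thick, blue}, bi/.style={<->, very thick, red}, >=stealth]
\begin{scope}
\node[rv] (a1) at (0,0) {1}; \node[rv] (a2) at (1.6,0) {2};
\node[rv] (a3) at (3.2,0) {3}; \node[rv] (a4) at (1.6,-1.3) {4};
\draw[di] (a1)--(a2); \draw[di] (a2)--(a4);
\draw[bi] (a2)--(a3); \draw[bi] (a3)--(a4);
\node at (0,-1.3) {(a)};
\end{scope}
\begin{scope}[xshift=6cm]
\node[rv] (b1) at (0,0) {1}; \node[rv] (b2) at (1.6,0) {2};
\node[rv] (b3) at (3.2,0) {3}; \node[rv] (b4) at (1.6,-1.3) {4};
\draw[di] (b1)--(b4); \draw[di] (b4)--(b2);
\draw[di] (b3)--(b2); \draw[di] (b3)--(b4);
\node at (0,-1.3) {(b)};
\end{scope}
\begin{scope}[xshift=2cm, yshift=-2.7cm]
\node[rv] (x) at (0,0) {$x$}; \node[rv] (q1) at (1.6,0) {$q_1$};
\node (dd) at (3.1,0) {$\cdots$}; \node[rv] (qm) at (4.6,0) {$q_m$};
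\node[rv] (b) at (6.2,0) {$b$}; \node[rv] (y) at (3.1,-2) {$y$};
\node[rv] (a) at (0.5,-1.2) {$a$}; \node[rv] (d) at (-1,-2) {$d$};
\draw[bi] (x)--(q1); \draw[bi] (q1)--(dd); \draw[bi] (dd)--(qm); \draw[bi] (qm)--(b);
\draw[bi] (x)--(d); \draw[bi] (d)--(a); \draw[di] (x)--(a);
\draw[di] (a)--(y); \draw[di] (d)--(y); \draw[di] (q1)--(y); \draw[di] (qm)--(y);
\draw[->, very thick, dashed] (b)--(y);
\node at (-2,-1) {(c)};
\end{scope}
\end{tikzpicture}
\caption{(a), (b) Graphs with different adjacencies whose models share a
tangent space. (c) The pairs of Section \ref{sec:sharp}; the dashed edge is
$b\leftrightarrow y$ in one graph and $b\to y$ in the other.}
\label{fig:graphs}
\end{center}
\end{figure}

\subsection{Background and Prior Work}

The closest work is \citet{evans:20}, whose results we cite by their numbers
in the arXiv version. Using the $c$-equivalence of \citet{ferrarotti:02}, he
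proves that contact of order at least $r$ makes alternatives of size
$o(n^{-1/(2r)})$ indistinguishable (his Corollary 2.11). For Gaussian maximal
ancestral graphs he shows that equal adjacencies give order at least two at
the identity, while different adjacencies allow tangency on at most a null
set (Theorem 4.2 and Corollary 4.3). His criterion in terms of common
submodels (Theorem 3.1) is used to obtain order at least $k$ for one pair of
graphs built from a discriminating path of length $k$; simulations support the
resulting rate. After Corollary 4.3 he conjectures that the exceptional null
set is empty. The conjecture is worded in terms of overlap, although the
result it would strengthen concerns tangency. Example \ref{exm:four} refutes
it on either reading.

\citet{zhao:26} compares tangent spaces of Gaussian Bayesian networks with a
common skeleton, at generic points where one or two edges vanish, in order to
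study confidence intervals. Singularities of Gaussian independence models are
examined by \citet{drton:10} and \citet{boege:23}. \citet{uhler:13} and
\citet{lin:14} measure the volume of parameters for which a partial
correlation is nearly zero. We know of no earlier formula for the order of
contact between general ancestral graph models, and of no resolution of the
conjecture.

\subsection{Contribution}

Two maximal ancestral graphs that are not Markov equivalent must disagree
about an adjacency, an unshielded collider, or a discriminating path. Let
$\kappa$ be the number of edges in the shortest such disagreement. Our main
result, Theorem \ref{thm:main}, says that the order of contact equals $\kappa$
at diagonal matrices and is at most $\kappa+1$ at every common point. No
faithfulness or genericity is assumed. The extra order really occurs, for
every $\kappa\geq1$, but never for two Bayesian networks.

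Section \ref{sec:models} defines the order of contact and relates it to power.
Section \ref{sec:main} states the main theorem and proves the general bounds,
and Section \ref{sec:sharp} shows that they are sharp. Section \ref{sec:other}
treats classes in which the conjecture is true, and we close with a discussion
in Section \ref{sec:discuss}. Four technical proofs are deferred to the
Appendix.

\section{Models} \label{sec:models}

We identify a centred Gaussian vector $X_V$ with its positive definite
covariance matrix $\Sigma$. For $u\notin C$, write
$R_{u\cdot C}=X_u-\E[X_u\mid X_C]$ for the regression residual, so that
$\sigma_{uv\cdot C}=\Cov(R_{u\cdot C},X_v)$.

\subsection{Order of Contact}

\begin{dfn}
Let $\M_1,\M_2$ be models containing $\Sigma$, and let $D_\varepsilon$ be the
Hausdorff distance between their intersections with the ball of radius
$\varepsilon$ about $\Sigma$. The \emph{order of contact} at $\Sigma$ is the
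supremum of those $c$ for which $D_\varepsilon=O(\varepsilon^c)$ as
$\varepsilon\downarrow0$.
\end{dfn}

\citet{evans:20} calls the models \emph{$c$-near-equivalent} if
$D_\varepsilon=O(\varepsilon^c)$, and \emph{$c$-equivalent} if
$D_\varepsilon=o(\varepsilon^c)$.

The \emph{order of vanishing} $\nu(g)$ of an analytic function at a given
point is the lowest degree appearing in its Taylor series. For a vector of
functions we take the minimum. Orders add under multiplication, and
differentiation lowers them by at most one.

\begin{lem} \label{lem:order}
Suppose that $\M_i=\{f_i=0\}$ near $\Sigma$, where $f_i$ is analytic with
surjective derivative. Let $r_{12}$ be the order of vanishing at $\Sigma$ of
$f_2$ restricted to $\M_1$, define $r_{21}$ similarly, and put
$r=\min(r_{12},r_{21})$. Then the order of contact is $r$, and
$D_\varepsilon\asymp\varepsilon^r$ if $r<\infty$. If the models have equal
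dimension then $r_{12}=r_{21}$.
\end{lem}

The proof is in Appendix \ref{app:order}. Such models are therefore
$c$-near-equivalent precisely for $c\leq r$, and $c$-equivalent precisely for
$c<r$. They have the same tangent space if and only if $r\geq2$.

\subsection{Ancestral Graphs}

We follow \citet{richardson:02}. Graphs are simple, with edges $-$, $\to$ and
$\leftrightarrow$. Each end of an edge is a tail or an arrowhead, and
$u\sto v$ stands for either $u\to v$ or $u\leftrightarrow v$. We write
$\adj(v)$ for the vertices adjacent to $v$. Every vertex counts as its own
ancestor and descendant. We say $u$ is \emph{anterior} to $v$ if $u=v$, or if
there is a path from $u$ to $v$ whose edges are undirected or directed towards
$v$. The set of vertices anterior to $u$ or to $v$ is $\ant(u,v)$.

A graph is \emph{ancestral} if $u\sto v$ implies that $v$ is not anterior to
$u$, and no endpoint of an undirected edge receives an arrowhead. Thus a
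vertex that receives an arrowhead is anterior only to its descendants. An
interior vertex of a path is a \emph{collider} if both of its edges on the
path have arrowheads at it. A path is \emph{inducing} if each interior vertex
is a collider and an ancestor of an endpoint. A \emph{maximal ancestral graph}
(MAG) is an ancestral graph in which the endpoints of every inducing path are
adjacent.

A path $(x,b,y)$ is an \emph{unshielded triple} if $x$ and $y$ are not
adjacent. A path $(x,q_1,\dots,q_m,b,y)$ with $m\geq1$ is
\emph{discriminating} for $b$ if $x$ and $y$ are not adjacent, and each $q_t$
is a collider on the path and a parent of $y$. On a discriminating path the
ancestral conditions leave two possibilities: either $b$ is a collider and
$q_m\leftrightarrow b\leftrightarrow y$, or $b$ is a noncollider and $b\to y$.

\begin{dfn}
A \emph{distinguishing path} for two MAGs $\G,\HH$ on $V$ is one of the
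following:
\begin{enumerate}[(i)]
\item a pair $(x,y)$ that is adjacent in exactly one of the graphs;
\item an unshielded triple $(x,b,y)$ of both graphs, with $b$ a collider in
exactly one;
\item a path discriminating for $b$ in both graphs, with $b$ a collider in
exactly one.
\end{enumerate}
We write $\kappa(\G,\HH)$ for the least number of edges in a distinguishing
path.
\end{dfn}

The model $\M(\G)$ consists of the positive definite $\Sigma$ obeying the
global Markov property for $\G$. Deleting edges can only make it smaller. We
write $\ord_\Sigma(\G,\HH)$ for the order of contact of $\M(\G)$ and $\M(\HH)$
at $\Sigma$. Three published facts about MAGs will be used.

\begin{enumerate}
\item[(F1)] Let $C_\G(u,v)=\ant_\G(u,v)\setminus\{u,v\}$. Then $\M(\G)$ is the
zero set of the vector $f_\G$ whose components are $\sigma_{uv\cdot C_\G(u,v)}$,
one for each non-adjacent pair. This is the equivalence of the pairwise and
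global Markov properties \citep[Theorem 4]{lauritzen:18}, which applies
because regular Gaussian distributions are compositional graphoids.

\item[(F2)] Let $D$ be the set of vertices receiving an arrowhead, and
$U=V\setminus D$. Then $\M(\G)$ consists of the distributions under which
$X_U\sim N(0,\Lambda^{-1})$ and $\Gamma X\sim N(0,\Omega)$ are independent.
Here $\Lambda$ and $\Omega$ are positive definite, with off-diagonal entries
supported on the undirected and bidirected edges respectively. The $D\times V$
matrix $\Gamma$ has $\Gamma_{vv}=1$, has $\Gamma_{vu}=-B_{vu}$ free if
$u\to v$, and is otherwise zero. The parameters are analytic functions of
$\Sigma$, with $B_{v\cdot}$ given by regressing $X_v$ on its parents
\citep[Section 8]{richardson:02}.

\item[(F3)] Two MAGs are Markov equivalent if and only if they have no
distinguishing path (\citealp{spirtes:97}; see also
\citealp[Proposition 2]{zhang:08}).
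\end{enumerate}

The next two lemmas are proved in Appendix \ref{app:tri}. The first allows us
to apply Lemma \ref{lem:order} to $f_\G$ and $f_\HH$.

\begin{lem} \label{lem:smooth}
The derivative of $f_\G$ is surjective at each point of $\M(\G)$.
\end{lem}

\begin{lem} \label{lem:tri}
Let $\Sigma\in\M(\G)$, and let $x\in A\subseteq V$, where $A$ contains every
vertex anterior to one of its elements. Put
$N=A\setminus(\adj_\G(x)\cup\{x\})$. For each $y\in N$ there is a linear
combination of the residuals $R_{u\cdot C_\G(u,x)}$, $u\in N$, with
coefficients analytic in a neighbourhood of $\Sigma$, that has the form
\[
X_y-\sum_{v\in A\cap\adj_\G(x)}\gamma_vX_v .
\]
\end{lem}

\subsection{Statistical Power}

The order of contact gives the exact local rate for $n$ independent
observations. Part (i) below is due to \citet[Corollary 2.11]{evans:20}, and
part (ii) is its converse. The \emph{pairwise test} of $\M(\G)$ applies the
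usual $t$-test to each partial correlation in (F1), with a Bonferroni
correction. It has its nominal level uniformly over $\M(\G)$.

\begin{prop} \label{prop:power}
Let $r=\ord_\Sigma(\G,\HH)$ be finite, and label the graphs so that $f_\G$
vanishes to order $r$ on $\M(\HH)$. (Either labelling will do if they have
equally many edges.) Let $\Sigma_n=\Sigma+\delta_nh+o(\delta_n)$ lie in
$\M(\HH)$, where $\delta_n\downarrow0$.
\begin{enumerate}[(i)]
\item If $n\delta_n^{2r}\to0$, no test of $\M(\G)$ has asymptotic power
against $\Sigma_n$ greater than its level.
\item If $n\delta_n^{2r}\to\infty$, the power of the pairwise test tends to
one, for all $h$ outside a proper algebraic subset of the tangent space of
$\M(\HH)$.
\end{enumerate}
\end{prop}

\begin{proof}
There are $\Sigma_n'\in\M(\G)$ within $O(\delta_n^r)$ of $\Sigma_n$. The
Kullback--Leibler divergence between the two laws of the sample is
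$O(n\delta_n^{2r})$, so (i) follows from Pinsker's inequality.

For (ii), write $\M(\HH)$ locally as a graph over its tangent space. Some
component of $f_\G(\Sigma_n)$ equals $\delta_n^r\{P(h)+o(1)\}$, where $P$ is a
non-zero homogeneous polynomial of degree $r$. If $P(h)\neq0$, the
corresponding partial correlation has exact order $\delta_n^r$. Its estimation
error is $O_p(n^{-1/2})$ and its critical value is $O(n^{-1/2})$.
\end{proof}

\section{Contact Between Ancestral Graph Models} \label{sec:main}

We can now state the main result.

\begin{thm} \label{thm:main}
Let $\G,\HH$ be MAGs on $V$ that are not Markov equivalent, let
$\kappa=\kappa(\G,\HH)$, and let $\Sigma\in\M(\G)\cap\M(\HH)$.
\begin{enumerate}[(a)]
\item If $\Sigma$ is diagonal, then $\ord_\Sigma(\G,\HH)=\kappa$.
\item In all cases, $\ord_\Sigma(\G,\HH)\leq\kappa+1$.
\item For every $k\geq1$ there is a choice of $\G,\HH,\Sigma$ with $|V|=k+3$,
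$\kappa=k$ and $\ord_\Sigma(\G,\HH)=k+1$.
\item If $\G$ and $\HH$ are directed acyclic graphs, then
$\ord_\Sigma(\G,\HH)\leq\kappa$.
\end{enumerate}
\end{thm}

In particular, MAG models with different adjacencies can be 1-equivalent, but
they are nowhere 2-equivalent. We prove (a) and (b) in this section, (c) in
Section \ref{sec:sharp}, and (d) in Section \ref{sec:other}.

\subsection{Conditional Covariances} \label{sec:cond}

We study the constraints of $\G$ as functions of the parameters
$\theta=(\Lambda,\Omega,\Gamma)$ of $\HH$. It is convenient to let the entries
$\Gamma_{vv}$ vary near 1 as well. This does not enlarge the model, since we
can rescale the rows of $\Gamma$ and adjust $\Omega$ accordingly. Let
$\theta_0$ be the parameter of $\Sigma$ that has all $\Gamma_{vv}=1$. By (F2),
a function on $\M(\HH)$ has the same order of vanishing at $\Sigma$ as it has
at $\theta_0$ when written in terms of $\theta$. We denote this order by $\nu$.

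Put $\eta=\Omega^{-1}\Gamma X$. Then $\eta$ is independent of $X_U$, and
$\Cov(\eta,\Gamma X)=I$. Solving the structural equations shows that, when all
$\Gamma_{vv}=1$,
\begin{equation} \label{eqn:paths}
\Cov(\eta_s,X_v)=\sum_{\text{directed paths from $s$ to $v$ in $\HH$}}\ \
\prod_{i\to j\text{ on the path}}B_{ji}.
\end{equation}
This equals 1 if $v=s$, and 0 if $v$ is not a descendant of $s$. We call each
product the \emph{weight} of its path.

Introduce a copy $v'$ of each $v\in D$, and call the elements of $V\cup D'$
\emph{nodes}. Attach to them the variables $\xi_v=X_v$ and $\xi_{v'}=\eta_v$.
The parameters form a symmetric matrix indexed by the nodes,
\[
L=\begin{pmatrix}\Lambda\oplus0&\Gamma^T\\ \Gamma&-\Omega\end{pmatrix}.
\]
Two distinct nodes are \emph{linked} if their entry of $L$ is a free
parameter. Thus $v$ is linked to $v'$, and each edge of $\HH$ links a node at
one end to a node at the other. The node used at $v$ is $v'$ if the edge has
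an arrowhead there, and $v$ if it has a tail.

Given $C\subseteq V$, delete from $L$ the rows and columns of the unprimed
nodes in $C$, invert, and restore the deleted rows and columns as zeroes. Call
the result $W$. Since $\Sigma^{-1}=(\Lambda\oplus0)+\Gamma^T\Omega^{-1}\Gamma$,
the Schur complement of $-\Omega$ in the reduced matrix is the principal
submatrix of $\Sigma^{-1}$ on $V\setminus C$. So the inverse exists, and block
inversion gives
\begin{equation} \label{eqn:W}
W_{u\alpha}=\Cov(R_{u\cdot C},\xi_\alpha),\qquad
W_{v'v'}=-\Var\E[\eta_v\mid X_C]
\end{equation}
for $u\in V\setminus C$, any node $\alpha$, and $v\in D$. In particular
$W_{ux}=\sigma_{ux\cdot C}$. For linked nodes $\beta,\delta$, differentiating
the inverse gives
\begin{equation} \label{eqn:dW}
\frac{\partial W_{u\alpha}}{\partial L_{\beta\delta}}
=-W_{u\beta}W_{\delta\alpha}-W_{u\delta}W_{\beta\alpha}.
\end{equation}
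Consequently, high order vanishing spreads along links.

\begin{lem} \label{lem:spread}
Fix $C\subseteq V$ and $u\in V\setminus C$, and write
$w(\alpha)=\nu(W_{u\alpha})$.
\begin{enumerate}[(i)]
\item If $\delta$ is linked to $\beta$ and $W_{\beta\beta}(\theta_0)\neq0$,
then $w(\delta)\geq w(\beta)-1$. The condition on $\beta$ holds if
$\beta\in V\setminus C$, or if $\beta=v'$ with $v\in C$.
\item If $x\in V\setminus C$ and $\delta$ is linked to $x$ or to $x'$, then
$w(\delta)\geq w(x)-2$. If also $x$ has no children, then
$w(\delta)\geq w(x)-1$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), take $\alpha=\beta$ in (\ref{eqn:dW}). The left side and the first
term on the right have order at least $w(\beta)-1$. Hence so does
$W_{u\delta}W_{\beta\beta}$. The last sentence of (i) follows from
(\ref{eqn:W}), because $\sigma_{vv\cdot C}>0$ for $v\notin C$, and
$\Cov(\eta_v,X_v)=1$.

For (ii), nodes linked to $x$ are covered by (i). So suppose that $x\in D$ and
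that $\delta$ is linked to $x'$. By (i) we have $w(x')\geq w(x)-1$. If
$W_{x'x'}(\theta_0)\neq0$, apply (i) again. Otherwise $\eta_x$ is uncorrelated
with $X_C$ at $\theta_0$, and so $W_{xx'}(\theta_0)=\Cov(X_x,\eta_x)=1$. Then
(\ref{eqn:dW}) with $\alpha=x$ and $\beta=x'$ gives $w(\delta)\geq w(x)-1$. If
$x$ has no children we are always in this second case, by (\ref{eqn:paths}).
\end{proof}

\subsection{Total Independence}

The lower bound uses an expansion over walks, in the spirit of the trek rule
\citep[see][]{sullivant:10}. A term of low degree involves so few vertices
that the two graphs are equivalent on them.

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Let $x,y$ be non-adjacent in $\G$, and take $C=C_\G(x,y)$. We claim that
$\nu(W_{xy})\geq\kappa$. As $\Sigma$ is diagonal, $W_0=W(\theta_0)$ has no
non-zero entries between nodes of different vertices. Writing
$\Delta=L(\theta)-L(\theta_0)$, we have
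\[
W=\sum_{j\geq0}(-1)^jW_0(\Delta W_0)^j .
\]
So in any monomial of the Taylor series of $W_{xy}$, the edges whose
parameters appear form a connected subgraph of $\HH$ containing $x$ and $y$.
If the degree of the monomial is less than $\kappa$, the vertex set $S$ of
this subgraph has at most $\kappa$ elements.

Let $\G^S,\HH^S$ be the graphs on $V$ that retain only the edges inside $S$.
They are MAGs, since an inducing path in either is inducing in the original
graph. A distinguishing path for them would lie in $S$, so it would have fewer
than $\kappa$ edges and would also distinguish $\G$ from $\HH$. Hence there is
none, and (F3) gives $\M(\HH^S)=\M(\G^S)\subseteq\M(\G)$. It follows that
$W_{xy}$ vanishes identically when the parameters of all edges not inside $S$
are set to zero. Our monomial therefore has coefficient zero, which proves the
claim. The same holds with the graphs exchanged, so
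$\ord_\Sigma(\G,\HH)\geq\kappa$.

For the reverse inequality, rescale so that $\Sigma=I$. Let $\pi$ be a
distinguishing path from $x$ to $y$ with $\kappa$ edges. Label the graphs so
that $\pi$ is a path in $\HH$ on which every interior vertex is a collider.
Let $\Sigma_t$ have unit diagonal, entries $t$ on the edges of $\pi$, and
zeroes elsewhere. The subgraph of $\HH$ formed by the edges of $\pi$ is Markov
equivalent to a bidirected path, so $\Sigma_t\in\M(\HH)$ for small $t$. In
$\G$, the set $Q$ of interior vertices of $\pi$ is contained in $C=C_\G(x,y)$.
At $\Sigma_t$ we therefore have
\[
\sigma_{xy\cdot C}=\sigma_{xy\cdot Q}=\pm t^{\kappa}/\det(\Sigma_t)_{QQ},
\]
and so $\ord_\Sigma(\G,\HH)\leq\kappa$.
\end{proof}

At a general point we could follow the same path using Lemma \ref{lem:spread}.
This may lose one extra order at each end, and so gives only $\kappa+2$. To
reach $\kappa+1$ we have to use more of the structure of the two graphs.

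\subsection{Different Adjacencies}

\begin{proof}[Proof of Theorem \ref{thm:main}(b) when $\kappa=1$]
Suppose that $\ord_\Sigma(\G,\HH)\geq3$; we show that the adjacencies agree.
All covariances in this proof are evaluated at $\Sigma$.

Fix a vertex $x$. For $v\in\adj_\HH(x)$, let $\zeta_v=\eta_v$ if $x\sto v$ in
$\HH$, and $\zeta_v=X_v$ otherwise. Let $Z_x$ be the span of $X_x$ and these
variables. Vertices of the second kind are anterior to $x$, and those of the
first kind are not. By (\ref{eqn:paths}), each $\eta$ in our list is therefore
uncorrelated with each $X$ in it. So the list is linearly independent, and
$\dim Z_x=|\adj_\HH(x)|+1$.

If $u\neq x$ is not adjacent to $x$ in $\G$, then $\sigma_{ux\cdot C_\G(u,x)}$
has order at least 3 on $\M(\HH)$. Lemma \ref{lem:spread}(ii) gives
\begin{equation} \label{eqn:perp}
\Cov(R_{u\cdot C_\G(u,x)},z)=0\qquad\text{for all } z\in Z_x .
\end{equation}
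Now apply Lemma \ref{lem:tri} with $A=V$. It shows that if $z\in Z_x$ is
uncorrelated with $X_v$ for all $v\in\adj_\G(x)\cup\{x\}$, then $z$ is
uncorrelated with all of $X_V$, and hence is zero. In other words, the map
\[
\Phi_x:\ z\longmapsto\big(\Cov(z,X_v)\big)_{v\in\adj_\G(x)\cup\{x\}}
\]
is injective on $Z_x$. Thus $|\adj_\HH(x)|\leq|\adj_\G(x)|$. By symmetry, each
vertex has the same degree in the two graphs.

Suppose that $\adj_\G(y)\neq\adj_\HH(y)$ for some $y$, and choose $y$ so that
none of its proper descendants in $\HH$ has this property. The degrees agree,
so there is some $x\in\adj_\HH(y)\setminus\adj_\G(y)$. We must have $x\sto y$
in $\HH$, since otherwise $X_y\in Z_x$, contrary to (\ref{eqn:perp}) with
$u=y$.

Let $S$ be the set of descendants of $y$ in $\HH$. None of them is anterior to
$x$. Hence $x\notin S$, and $\eta_s\in Z_x$ for each $s\in S\cap\adj_\HH(x)$.
By (\ref{eqn:paths}), $\Phi_x$ sends these linearly independent variables to
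vectors supported on $S$. Therefore
\[
|S\cap\adj_\HH(x)|\leq|S\cap\adj_\G(x)|.
\]
But by the choice of $y$, the first set consists of the second together with
$y$. This is a contradiction.
\end{proof}

\subsection{Colliders and Discriminating Paths}

Now let $\kappa=m+2$ with $m\geq0$. Take a distinguishing path
$(x,q_1,\dots,q_m,b,y)$ and write $q_0=x$. We label the graphs so that $b$ is
a collider in $\G$ and a noncollider in $\HH$. Define
\begin{align*}
A&=\ant_\G(x,y),\\
J&=\{v:\ \text{in $\HH$, either $x\sto v$ or $q_t\leftrightarrow v$ for some
$1\leq t\leq m$}\},\\
s&=\begin{cases}b&\text{if $q_m\sto b$ in $\HH$,}\\ y&\text{otherwise.}\end{cases}
\end{align*}
Note that $y\notin J$, and that $b\in J$ if $s=b$. Also $b\notin A$, because
otherwise the path would be inducing in $\G$.

The following graphical fact, proved in Appendix \ref{app:graph}, is where we
use that no distinguishing path is shorter.

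\begin{lem} \label{lem:block}
If $m\geq1$, the last vertex $y$ of the distinguishing path can be chosen so
that every directed path in $\HH$ from $s$ to $A\setminus\{x,y\}$ meets
$J\setminus\{s\}$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:main}(b) when $\kappa\geq2$]
Suppose that $\ord_\Sigma(\G,\HH)\geq m+4$. We will arrange that $b\to y$ in
$\HH$, and construct a variable $\rho=X_y-\sum_{v\in F}\gamma_vX_v$, with
analytic coefficients, that has the following properties:
\begin{enumerate}
\item[(P1)] $\Cov(\rho,\eta_v)$ has order at least 2 for each $v\in J$;
\item[(P2)] if $s=y$, then $\Cov(\rho,\xi_\delta)$ has order at least 1 for
each node $\delta$ linked to $b$;
\item[(P3)] every directed path in $\HH$ from $s$ to $F$ meets
$J\setminus\{s\}$.
\end{enumerate}

\emph{The case $m\geq1$.} Here $b\to y$ automatically. Choose $y$ as in Lemma
\ref{lem:block}, and take $F=C=A\setminus\{x,y\}$ and $\rho=R_{y\cdot C}$. Then
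(P3) holds. Apply Lemma \ref{lem:spread} with $u=y$, noting that
$w(x)\geq m+4$. By part (ii), every node linked to $x$ or $x'$ has
$w\geq m+2$, and $q_1'$ is such a node. Each $q_t$ with $t\geq1$ lies in $C$,
so part (i) and induction show that every node linked to $q_t'$ has
$w\geq m+2-t\geq2$. This gives (P1). If $s=y$ then $b$ is linked to $q_m'$, so
$w(b)\geq2$. Since $b\notin C$, part (i) gives (P2).

\emph{The case $m=0$.} Let $u\in A\setminus\{x\}$ be non-adjacent to $x$, and
take $C=C_\G(u,x)$. Then $w(x)\geq4$, so every node linked to $x$ or $x'$ has
$w\geq2$. If $s=y$ then $b$ is one of these nodes, and $b\notin C$ because
$C\subseteq A$. Hence (P1) and (P2) hold with $R_{u\cdot C}$ in place of
$\rho$.

If the edge between $b$ and $y$ were undirected in $\HH$, we would have $s=y$.
Then (P2) with $u=\delta=y$ would say that $\sigma_{yy\cdot C}=0$ at $\Sigma$,
which is false. The roles of $x$ and $y$ can be exchanged, so neither edge of
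the triple is undirected in $\HH$. Since $b$ is a noncollider and $\HH$ is
ancestral, we may now name the endpoints so that $b\to y$ and $y$ is not an
ancestor of $x$ in $\HH$.

Let $\rho$ be the combination of residuals given by Lemma \ref{lem:tri}, with
$F=A\cap\adj(x)$. It inherits (P1) and (P2). In $\HH$, each vertex of
$F\setminus J$ is anterior to $x$, whereas $s$ is not. So a directed path from
$s$ to $F$ must end in $J$. As $s\notin F$, this gives (P3).

\emph{The contradiction.} Restrict to parameters with all $\Gamma_{vv}=1$,
which cannot lower any order of vanishing. For $v\in J\setminus\{s\}$, let
$c_v$ be the total weight of the directed paths from $s$ to $v$ that have no
interior vertex in $J$. Put
\[
z=\eta_s-\sum_{v\in J\setminus\{s\}}c_v\eta_v .
\]
Split each path in (\ref{eqn:paths}) at its first visit to $J\setminus\{s\}$.
This shows that, for any vertex $v$, $\Cov(z,X_v)$ is the total weight of the
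directed paths from $s$ to $v$ that avoid $J\setminus\{s\}$. By (P3) this is
identically zero for $v\in F$, and so
\[
\Cov(z,\rho)=\Cov(z,X_y).
\]
If $s=y$, the right side equals 1, while the left side vanishes at $\theta_0$
by (P1) and by (P2) with $\delta=y'$. If $s=b$, the right side is a polynomial
whose derivative with respect to $B_{yb}$ is 1. However, $b\in J$ in this
case, so the left side has order at least 2 by (P1). Both cases are
impossible.
\end{proof}

\section{Sharpness} \label{sec:sharp}

\subsection{Attaining the Extra Order}

The tangency in Example \ref{exm:four} arose from two regression coefficients
having product one. The same coincidence can be attached to the start of a
distinguishing path of any length.

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
By part (b), it is enough to obtain order at least $k+1$. For $k=1$ this is
Example \ref{exm:four}. Let $k=m+2$ with $m\geq0$, and write $q_{m+1}=b$. Give
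both graphs the edges
\[
x\to a,\qquad x\leftrightarrow d\leftrightarrow a,\qquad
x\leftrightarrow q_1\leftrightarrow\cdots\leftrightarrow q_{m+1},
\]
together with $v\to y$ for each $v$ in $C=\{a,d,q_1,\dots,q_m\}$. Add
$b\leftrightarrow y$ to $\G$ and $b\to y$ to $\HH$, as in Figure
\ref{fig:graphs}(c).

Both graphs are ancestral, and we check that they are maximal. The only vertex
not adjacent to $y$ is $x$. An inducing path between them would have to end
with $b\leftrightarrow y$, but in $\G$ the vertex $b$ is an ancestor of
neither endpoint. Among the remaining vertices, the only proper ancestral
relation is $x\to a$. So an inducing path between two of them with an interior
vertex would have the form $(v,x,a)$, and $x$ is not a collider on such a path.

The graphs differ only in the mark at $b$ on its edge to $y$, and the only
other neighbour of $b$ is $q_m$ (with $q_0=x$). Since $y$ has no children, a
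distinguishing path must end $(\dots,q_m,b,y)$, up to reversal when $m=0$. It
must then start at $x$. So it is $(x,q_1,\dots,q_m,b,y)$, and $\kappa=k$.

Let $\Sigma$ agree with the identity matrix except on $(x,a,d)$, where it is
the positive definite matrix
\[
\begin{pmatrix}2&2&1\\2&3&2\\1&2&2\end{pmatrix}.
\]
These three vertices are pairwise adjacent, so $\Sigma$ lies in both models.
The vectors $f_\G$ and $f_\HH$ differ only in the component for $\{x,y\}$, and
there the difference is
\[
g=\sigma_{xy\cdot C}-\sigma_{xy\cdot C\cup\{b\}}
=\sigma_{xb\cdot C}\,\sigma_{yb\cdot C}/\sigma_{bb\cdot C}.
\]
It remains to show that $g$ has order at least $m+3$ on each model.

Put $\beta=\sigma_{xa}/\sigma_{xx}$. By (F1), both models satisfy the
following for $1\leq i,t\leq m+1$:
\[
\sigma_{dq_t}=0,\qquad \sigma_{aq_t}=\beta\sigma_{xq_t},\qquad
\sigma_{xq_t}=0\ \ (t\geq2),\qquad \sigma_{q_iq_t}=0\ \ (|i-t|\geq2).
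\]
Up to sign, $\sigma_{xb\cdot C}\det\Sigma_{CC}$ is the minor with rows
$x,a,d,q_1,\dots,q_m$ and columns $a,d,q_1,\dots,q_{m+1}$. The displayed
relations make this minor block triangular, with one $3\times3$ block and one
triangular block. It equals
\[
h\cdot\sigma_{xq_1}\prod_{t=1}^m\sigma_{q_tq_{t+1}},\qquad\text{where}\quad
h=\sigma_{aa}\sigma_{dd}-\sigma_{ad}^2
-\beta(\sigma_{xa}\sigma_{dd}-\sigma_{xd}\sigma_{ad}).
\]
At $\Sigma$ we have $\beta=1$ and $h=(6-4)-(4-2)=0$. So all $m+2$ factors
vanish there. Since $\sigma_{yb\cdot C}$ also vanishes, $g$ has order at least
$m+3$.
\end{proof}

\subsection{The Worst Case}

With $p$ vertices we have $\kappa\leq p-1$, so Theorem \ref{thm:main}(b) bounds
the order by $p$. In fact the extra order needs a vertex off the path.

\begin{cor} \label{cor:worst}
The largest order of contact between two distinct Gaussian MAG models on
$p\geq2$ vertices, at any common point, is exactly $p-1$.
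\end{cor}

\begin{proof}
For $p\geq3$, delete $a$ and $d$ from the pair above with $k=p-1$. This gives
the discriminating path example of \citet{evans:20}, which has $\kappa=p-1$.
For $p=2$, compare an edge with its absence. In both cases the order $p-1$ is
attained, by Theorem \ref{thm:main}(a).

For the upper bound, every MAG with $p\leq3$ is Markov equivalent to a directed
acyclic graph, so part (d) applies; its proof below is independent of this
corollary. By part (b), the only case left is $\kappa=p-1\geq3$. Then a
distinguishing path $(x,q_1,\dots,q_m,b,y)$ visits every vertex. This time let
$\HH$ be the graph in which $b$ is a collider, so that
$C=C_\G(x,y)=V\setminus\{x,y\}$. Apply Lemma \ref{lem:spread} with $u=y$.

The vertex $y$ has no children, so $W_{yy'}(\theta_0)=1$ and $w(y')=0$. Some
interior vertex $v$ has $w(v')\geq w(x)-1$: take a child of $x$ if there is
one, and $q_1$ otherwise. From $v$ the path reaches $y$ along at most
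$\kappa-1$ bidirected edges, each starting at a vertex of $C$. Hence
$0=w(y')\geq w(x)-\kappa$, as required.
\end{proof}

\section{Special Classes of Model} \label{sec:other}

\subsection{Bayesian Networks}

For directed acyclic graphs we have $\kappa\leq2$, as there are no bidirected
edges. So part (d) says that the tangent space at any one point determines the
adjacencies, and that the second order approximation determines the whole
model. Write $\pa(v)$ for the parents of $v$, and $\fa(v)=\pa(v)\cup\{v\}$.
The proof recovers the \emph{characteristic imset} of \citet{hemmecke:12},
\[
c_\G(T)=\#\{v\in T:\ T\setminus\{v\}\subseteq\pa_\G(v)\},
\]
from derivatives of the maximized likelihood.

\begin{proof}[Proof of Theorem \ref{thm:main}(d)]
Suppose that the order is at least $r=\kappa+1$. For positive definite $S$ and
$\Sigma'$, let $\phi(S,\Sigma')=\log\det\Sigma'+\tr(S\Sigma'^{-1})$. Regressing
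each variable on its parents gives
\[
\psi_\G(S):=\min_{\Sigma'\in\M(\G)}\phi(S,\Sigma')
=|V|+\sum_{v\in V}\big\{\log\det S_{\fa(v)}-\log\det S_{\pa(v)}\big\},
\]
where $S_A$ denotes a principal submatrix. The minimizer $\hat\Sigma(S)$ is
analytic in $S$, and $\hat\Sigma(\Sigma)=\Sigma$.

Let $\|S-\Sigma\|=\varepsilon$. Then $\hat\Sigma(S)$ is within
$O(\varepsilon)$ of $\Sigma$, and so within $O(\varepsilon^r)$ of a point of
$\M(\HH)$. The gradient of $\phi$ in its second argument vanishes at
$(\Sigma,\Sigma)$, so it is $O(\varepsilon)$ on the segment between these two
points. Hence $\psi_\HH(S)\leq\psi_\G(S)+O(\varepsilon^{r+1})$. By symmetry,
$\psi_\G$ and $\psi_\HH$ have the same derivatives at $\Sigma$ up to order $r$.

Let $T=\{v_1,\dots,v_r\}$ be the vertex set of a shortest distinguishing path,
and put $v_{r+1}=v_1$. Let $N$ have entry $t_i$ in position $(v_i,v_{i+1})$
and zeroes elsewhere, and set
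\[
S(t)=(I+N)\Sigma(I+N)^T .
\]
If $v_i\notin A$, then $S(t)_A$ does not depend on $t_i$. If $T\subseteq A$,
then
\[
\det S(t)_A=\{1+(-1)^{r-1}t_1\cdots t_r\}^2\det\Sigma_A .
\]
The mixed derivative of $\log\det S(t)_A$ in $t_1,\dots,t_r$ at $t=0$ is
therefore $2(-1)^{r-1}$ if $T\subseteq A$, and zero otherwise. Summing,
\[
\frac{\partial^r\psi_\G(S(t))}{\partial t_1\cdots\partial t_r}\bigg|_{t=0}
=2(-1)^{r-1}c_\G(T).
\]
It follows that $c_\G(T)=c_\HH(T)$. But for a pair this number indicates
adjacency, and for an unshielded triple it indicates a collider. This
contradicts the choice of $T$.
\end{proof}

Since MAGs on three vertices are equivalent to directed acyclic graphs, Example
\ref{exm:four} is as small as possible.

\subsection{Undirected and Bidirected Graphs}

The first order conclusion extends to the other two classical families, and to
comparisons between the families.

\begin{prop} \label{prop:classical}
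Let each of $\G$ and $\HH$ be a directed acyclic, an undirected or a bidirected
graph. If their adjacencies differ, their models are nowhere 1-equivalent.
\end{prop}

\begin{proof}
Fix $\Sigma\in\M(\G)$. Let $\Q_A$ be the span of the variables
$m_{ij}=X_iX_j-\sigma_{ij}$ for $i,j\in A$, with covariance as inner product.
Taking scores identifies the tangent space with a subspace $\mathcal T$ of
$\Q_V$. For any subspace $\mathcal S$, let $d_{\mathcal S}(i,j)$ be the
coefficient of $m_{ij}$ in the orthogonal projection of $m_{ij}$ onto
$\mathcal S$. This is additive over orthogonal sums. If $\mathcal S$ is spanned
by some of the $m_{ij}$, then $d_{\mathcal S}$ is the indicator of those pairs.

For an undirected graph, $\mathcal T$ is spanned by the $m_{ij}$ with $i,j$
equal or adjacent. For a bidirected graph, $\mathcal T^\perp$ is spanned by the
remaining $m_{ij}$, because the covariance of a score with $m_{ij}$ is the
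derivative of $\sigma_{ij}$. For a directed acyclic graph we use the standard
orthogonal decomposition of $\mathcal T$ into the scores of the conditional
distributions. The summand for $v$ is the orthogonal complement of
$\Q_{\pa(v)}$ in $\Q_{\fa(v)}$.

In each case, for $i\neq j$, we find that $d_{\mathcal T}(i,j)$ is 1 if $i$ and
$j$ are adjacent and 0 otherwise. So $\Sigma$ and the tangent space determine
the adjacencies.
\end{proof}

\begin{rmk}
Here 1-equivalence cannot be replaced by overlap. Add two new vertices to both
graphs of Example \ref{exm:three}, and join them to each other in just one of
the graphs. The adjacencies now differ, but the models still overlap at the
identity.
\end{rmk}

\section{Discussion} \label{sec:discuss}

Theorem \ref{thm:main} turns the graphical criterion for Markov equivalence
into a quantitative statement. By Proposition \ref{prop:power}, when all
dependences have size $\delta$, two graphs with the same adjacencies can be
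told apart in almost every direction once $n\gg\delta^{-2\kappa}$, and in no
direction while $n\ll\delta^{-2\kappa}$. Only the shortest disagreement between
the graphs matters. For Bayesian networks, total independence is a point of
highest contact. For general MAGs it need not be, because a strong dependence
elsewhere in the graph can mask the disagreement. Even so, the price is at most
one further factor of $\delta^{-2}$.

We have not classified the pairs of graphs for which this extra order occurs.
Our rates are also local, and for fixed graphs: we do not control how the
constants depend on $\Sigma$ or on the number of variables.

\appendix

\section{Technical Results}

\subsection{Proof of Lemma \ref{lem:order}} \label{app:order}

\begin{proof}
Move $\Sigma$ to the origin. By the implicit function theorem, $\|f_i\|$ is
comparable near 0 to the distance from $\M_i$. So the largest distance from
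$\M_2$ of a point of $\M_1$ in the $\varepsilon$-ball is comparable to
$\varepsilon^{r_{12}}$, and is zero if $r_{12}=\infty$. The same holds with the
models exchanged. This settles the case $r=\infty$, and otherwise gives the
lower bound on $D_\varepsilon$.

The upper bound is trivial for $r=1$, so let $r\geq2$. A point of $\M_1$ in the
ball is within $O(\varepsilon^r)$ of some $a\in\M_2$, which may lie outside the
ball by $O(\varepsilon^r)$. Write $\M_2$ as the graph
$\varphi(u)=(u,g_2(u))$ over its tangent space, with $a=\varphi(u)$. For small
$u$, the curve $t\mapsto\varphi(tu)$ on $(0,1]$ has speed at most $2\|u\|$, and
its norm grows at rate at least $\|u\|/2$. Moving back along it by
$O(\varepsilon^r)$ therefore brings $a$ inside the ball. By symmetry,
$D_\varepsilon=O(\varepsilon^r)$.

Finally, suppose that the dimensions are equal. If the tangent spaces differ
then neither contains the other, and $r_{12}=r_{21}=1$. Otherwise the models
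are graphs of functions $g_1,g_2$ over the common tangent space, and both
orders equal $\nu(g_1-g_2)$.
\end{proof}

\subsection{Proofs of Lemmas \ref{lem:smooth} and \ref{lem:tri}} \label{app:tri}

\begin{proof}[Proof of Lemma \ref{lem:smooth}]
Consider the square Jacobian of $f_\G$ with respect to the $\sigma_{uv}$ for
non-adjacent pairs. Group these pairs by the set $\ant(u,v)$, and order the
groups compatibly with inclusion. The component for $\{u,v\}$ depends only on
covariances within $\ant(u,v)$, so the Jacobian is block triangular.

Take the diagonal block for a set $A$, and let $K=(\Sigma_{AA})^{-1}$. The
components in this block are $-K_{uv}/(K_{uu}K_{vv}-K_{uv}^2)$. On the model
$K_{uv}=0$, so their derivatives in a direction $E$ are positive multiples of
$(KEK)_{uv}$. If $E$ is supported on the pairs of the block and all these
derivatives vanish, then $\tr(KEKE)=0$, and so $E=0$. Hence each diagonal block
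is invertible.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tri}]
For $u,v\in N$, let $P_{uv}$ be the coefficient of $X_v$ in
$R_{u\cdot C_\G(u,x)}$. The other variables in these residuals are indexed by
$A\cap\adj_\G(x)$. So it is enough to show that $P$ is invertible at $\Sigma$,
and then to use row $y$ of $P^{-1}$ as the coefficients.

If $P_{uv}\neq0$ then $\ant(v,x)\subseteq\ant(u,x)$. Thus $P$ is block
triangular when $N$ is grouped by these sets. Take the block with
$\ant(u,x)=A_0$, and let $K=(\Sigma_{A_0A_0})^{-1}$. Since $\Sigma\in\M(\G)$,
the residual $R_{u\cdot C_\G(u,x)}$ is uncorrelated with $X_x$. It therefore
equals
\[
R_{u\cdot A_0\setminus\{u\}}=K_{uu}^{-1}\sum_{v\in A_0}K_{uv}X_v .
\]
Up to a scaling of its rows, the diagonal block of $P$ is thus a principal
submatrix of $K$, and so is invertible.
\end{proof}

\subsection{Proof of Lemma \ref{lem:block}} \label{app:graph}

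The induction along the path below adapts the proof of Lemma 3.10 of
\citet{ali:09}.

\begin{proof}
Since $\kappa\geq3$, the graphs have the same adjacencies and unshielded
colliders. Keep $x,q_1,\dots,q_m,b$ fixed, and write $q_0=x$ and $q_{m+1}=b$.
Let $Y$ be the non-empty set of vertices $\tilde y$ such that
$(x,q_1,\dots,q_m,b,\tilde y)$ is discriminating in both graphs, with
$b\leftrightarrow\tilde y$ in $\G$ and $b\to\tilde y$ in $\HH$. Choose $y\in Y$
so that no other element of $Y$ is an ancestor of $y$ in $\G$.

Suppose that some directed path in $\HH$ from $s$ to $v\in A\setminus\{x,y\}$
avoids $J\setminus\{s\}$. If $s=y$, extend it backwards by the edge $b\to y$.
In either case $q_m\sto s$ in $\HH$, so no descendant of $s$ is an ancestor of
$q_m$. We obtain a path
\[
b\to v_1\to\cdots\to v_l=v
\]
in $\HH$ on which no $v_i$ is in $J$ or is an ancestor of $q_m$. Here
$l\geq1$, because $b\notin A$.

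Take a shortest path to $v$ with these properties. Any edge between
non-consecutive vertices on it would be directed forwards, and would shorten
it. So its consecutive triples are unshielded noncolliders in $\HH$, and hence
also in $\G$. We claim that
\begin{equation} \label{eqn:claim}
b\to v_1\text{ in }\G,\qquad\text{or}\qquad v_1\in Y .
\end{equation}
Note that $v_1$ is none of $q_1,\dots,q_m$, since these lie in $J$.

If $v_1$ is not adjacent to $q_m$, then $(q_m,b,v_1)$ is an unshielded
noncollider in both graphs. As $q_m\leftrightarrow b$ in $\G$, we get
$b\to v_1$ in $\G$.

Suppose instead that $v_1$ is adjacent to $q_m$. It is neither in $J$ nor an
ancestor of $q_m$, so $q_m\to v_1$ in $\HH$. Let $t\geq1$ be the least index
such that $q_t,\dots,q_m$ are all parents of $v_1$ in $\HH$. Since
$q_{t-1}\sto q_t\to v_1$, we have $v_1\neq q_{t-1}$, and any edge between
$q_{t-1}$ and $v_1$ in $\HH$ has an arrowhead at $v_1$. Such an edge would
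either put $v_1$ in $J$ or contradict the choice of $t$. So $q_{t-1}$ and $v_1$
are not adjacent.

Now consider in turn the paths
\[
\pi_i=(q_{t-1},q_t,\dots,q_i,v_1),\qquad i=t,\dots,m+1 .
\]
The path $\pi_i$ has $i-t+2$ edges, and $q_i$ is a noncollider on it in $\HH$.
The first of them is an unshielded triple. For $i>t$, the path $\pi_i$ is
discriminating for $q_i$ in $\HH$, and it is discriminating in $\G$ as soon as
$q_t,\dots,q_{i-1}$ are known to be parents of $v_1$ there. If $\pi_i$ has
fewer than $\kappa=m+2$ edges, it cannot distinguish the graphs, so $q_i$ is a
noncollider on it in $\G$. Since $q_{i-1}\sto q_i$ in $\G$, this means that
$q_i\to v_1$ in $\G$.

By induction we obtain $q_i\to v_1$ in $\G$ for $t\leq i\leq m$, and also
$b\to v_1$ if $t>1$. If $t=1$, then $\pi_{m+1}$ is discriminating for $b$ in
both graphs, so either $b\to v_1$ in $\G$ or $v_1\in Y$. This proves
(\ref{eqn:claim}).

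In both cases of (\ref{eqn:claim}) we have $b\sto v_1$ in $\G$. The unshielded
noncolliders then force $v_1\to\cdots\to v_l=v$ in $\G$. Since $v\in A$ and
$b\notin A$, the first case is impossible, and so $v_1\in Y$. Now
$x\sto q_1\to v_1$ in $\G$, so $v$ is not anterior to $x$. It must therefore be
an ancestor of $y$ in $\G$. Then $v_1$ is an ancestor of $y$ too, and the
choice of $y$ gives $v_1=y$. Acyclicity now gives $v=y$, contrary to
$v\in A\setminus\{x,y\}$.
\end{proof}

\end{document}
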